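\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\DNR}{\mathrm{DNR}}
\newcommand{\EBI}{\mathrm{EBI}}
\newcommand{\ML}{Martin-L\"{o}f}
\newcommand{\estr}{\langle\rangle}
\newcommand{\upto}{\mathbin{\upharpoonright}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Witnesses to bi-immunity]{Witnesses to bi-immunity and slow-growing DNR functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beros, Khan, and Kjos-Hanssen showed that below each recursive order there is a function that is $\DNR$ relative to a given oracle and computes no effectively bi-immune set. We construct a single such function $f$ that is dominated by all recursive orders. Moreover, every function witnessing the bi-immunity of a set recursive in $f$ computes $\emptyset'$, and the same is true for finite colorings of tuples. Here $\emptyset'$ is optimal. For $\DNR$ functions with no prescribed bound, the corresponding threshold is $\emptyset''$.

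We also show that a set computing no effectively bi-immune set can differ from a \ML\ random set in at most $h(n)\sqrt n$ of its first $n$ bits, for every recursive order $h$ and almost all $n$, and that this is impossible with $O(\sqrt n)$ differences.
\end{abstract}

\maketitle

\section{Introduction}

Fix a standard listing $(W_e)_{e\in\omega}$ of the recursively enumerable (r.e.) sets. A set is \emph{bi-immune} when no infinite r.e.\ set lies inside it or inside its complement. It is \emph{effectively bi-immune} ($\EBI$) when the size of any $W_e$ lying inside it or its complement is bounded by a recursive function of $e$. All \ML\ random sets have this property. A function $f$ is \emph{diagonally nonrecursive} ($\DNR$) relative to $X$ if $f(e)\ne\varphi^X_e(e)$ for all $e$, and it is \emph{$g$-bounded} if $f(n)<g(n)$ for all $n$. By an \emph{order} we mean a nondecreasing unbounded function $g\colon\omega\to\omega\setminus\{0,1\}$, not necessarily recursive.

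Jockusch and Lewis \cite{JL} proved that every $\DNR$ function computes a bi-immune set, and asked whether the set can be made $\EBI$. Beros \cite{Beros} showed that it cannot. Beros, Khan, and Kjos-Hanssen \cite[Theorem 3.2]{BKK} then proved that for every recursive order $g$ and oracle $X$, some $g$-bounded function that is $\DNR$ relative to $X$ computes no $\EBI$ set. This extends the corresponding theorem of Greenberg and Miller \cite{GM} about \ML\ random sets. To measure how badly effectiveness fails, we allow arbitrary bounding functions.

\begin{definition}
A \emph{coloring} is a map $c\colon[\omega]^n\to r$, where $n$ and $r$ are positive integers. A set $H$ is \emph{homogeneous} if $c$ is constant on $[H]^n$. A function $q\colon\omega\to\omega$ is a \emph{witness} for $c$ if $|W_e|\le q(e)$ whenever $W_e$ is homogeneous.
\end{definition}

We view a set as a coloring with $n=1$ and $r=2$. It is bi-immune exactly when it has a witness, and $\EBI$ exactly when it has a recursive one.

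Our main result, Theorem~\ref{thm:main}, strengthens the theorem of \cite{BKK} in three ways. One function $f$ is eventually below every recursive order. Every witness for a set recursive in $f$ computes $\emptyset'$. Finally, the conclusion covers all colorings recursive in $f$. Section~\ref{sec:upper} shows that $\emptyset'$ cannot be improved, and Section~\ref{sec:unbounded} shows that for unbounded $\DNR$ functions the threshold is $\emptyset''$. Greenberg, Miller, and Nies \cite{GMN} had shown that an oracle computing $\DNR$ functions below all recursive orders need not have PA degree. By Theorem~\ref{thm:main}, it need not even compute an $\EBI$ set.

It was deduced in \cite{BKK} that some set of effective Hausdorff dimension 1 computes no $\EBI$ set. Section~\ref{sec:distance} gives the optimal form of this corollary, both for initial segment complexity and for Hamming distance from a random set. Section~\ref{sec:nonrec} treats nonrecursive bounds. The theorem of \cite{BKK} holds for every order that computes no $\DNR$ function, but it fails for some order that computes no recursively bounded $\DNR$ function.

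We write $K$ for prefix-free complexity and identify finite sets with their canonical codes. Standard facts about computability and randomness can be found in \cite{DH}.

\section{Computing bi-immune sets}\label{sec:upper}

We begin with a quantitative form of the theorem of Jockusch and Lewis \cite{JL}. We include a construction of the bi-immune set so that a witness can be read off.

\begin{theorem}\label{thm:upper}
Every recursively bounded $\DNR$ function computes a set that has a witness recursive in $\emptyset'$.
\end{theorem}

\begin{proof}
Let $f$ be such a function. Given indices for $j\ge1$ computations, $f$ can find a number that none of them outputs. Indeed, identify $\omega$ with $\omega^j$, choose $x_i$ so that $\varphi_{x_i}(x_i)$ is the $i$th coordinate of the output of the $i$th computation, and take $(f(x_0),\dots,f(x_{j-1}))$. This number is bounded by a recursive function of the given indices.

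For $i\in\{2e,2e+1\}$ put $t_{i,0}=i$. Let $t_{i,v+1}$ be the least $t$, if any, such that $W_{e,t}$ meets $[t_{i,v},t)$, and let $y_{i,v}$ be the least element of this intersection. For $n\ge i$, let $\lambda_i(n)$ be the greatest $v$ such that $t_{i,v}$ is defined and at most $n$. Then $\lambda_i(n)$ is recursive in $i$ and $n$, and $\lambda_i(y_{i,v})=v$.

Put $v_0=0$. Use $f$ as above to choose $v_j$ different from $\lambda_j(y_{i,v_i})$ for each $i<j$ such that $y_{i,v_i}$ is defined and at least $j$. By induction on $j$, we obtain a recursive $\beta$ with $v_j\le\beta(j)$. Let $A(n)$ be the parity of the greatest $i\le n$ with $\lambda_i(n)=v_i$, or $0$ if there is none. Then $A\le_T f$, and $A(y_{i,v_i})=i\bmod 2$ whenever $y_{i,v_i}$ is defined.

If $W_e$ is homogeneous for $A$, then $y_{i,v_i}$ must be undefined for some $i\in\{2e,2e+1\}$. For the least $v$ with $y_{i,v}$ undefined, we have $v\le\beta(i)$ and $W_e\subseteq[0,t_{i,v})$. Hence
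\[
q(e)=\max\{t_{i,v}: i\in\{2e,2e+1\},\ v\le\beta(i),\ t_{i,v}\text{ is defined}\}
\]
is a witness for $A$, and $q\le_T\emptyset'$.
\end{proof}

\section{Very slow-growing DNR functions}\label{sec:slow}

\begin{theorem}\label{thm:main}
For every oracle $X$ and recursive order $g$, there is a $g$-bounded function $f$, $\DNR$ relative to $X$, such that
\begin{enumerate}
\item $f$ is dominated by every recursive order, and
\item every witness for a coloring recursive in $f$ computes $\emptyset'$.
\end{enumerate}
\end{theorem}

The construction can also be iterated.

\begin{theorem}\label{thm:ideal}
For every oracle $X$ there is a countable Turing ideal $\mathcal I$ such that
\begin{enumerate}
\item for each $Y\in\mathcal I$ and each order $g\in\mathcal I$, some $g$-bounded function in $\mathcal I$ is $\DNR$ relative to $X\oplus Y$, and
\item every witness for a coloring in $\mathcal I$ computes $\emptyset'$.
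\end{enumerate}
In particular, $\mathcal I$ contains no $\EBI$ set.
\end{theorem}

A recursively bounded function that is $\DNR$ relative to $X$ computes a recursively bounded $\DNR$ function. So Theorems~\ref{thm:upper} and~\ref{thm:main} give an exact threshold.

\begin{corollary}\label{cor:threshold}
For any recursive order $g$ and oracles $X$ and $Y$, the following are equivalent:
\begin{enumerate}
\item every $g$-bounded function that is $\DNR$ relative to $X$ computes a set with a $Y$-recursive witness;
\item $Y\ge_T\emptyset'$.
\end{enumerate}
\end{corollary}

The theorem of \cite{BKK} is the case $Y=\emptyset$. Since there are uncountably many potential witnesses, we cannot prove Theorem~\ref{thm:main} by defeating them one at a time. Instead we produce homogeneous sets of every size whose complexity is small.

\subsection{Bushy trees and two combinatorial lemmas}

We use the standard notions from \cite{GM,KM}.

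\begin{definition}
Let $k\colon\omega\to[1,\infty)$. A tree containing $\sigma$ is \emph{$k$-bushy above $\sigma$} if all its nodes are comparable with $\sigma$ and each non-leaf $\tau\succeq\sigma$ has at least $k(|\tau|)$ children. A set of strings is \emph{$k$-big above $\sigma$} if it contains all the leaves of some finite tree of this kind, and is \emph{$k$-small above $\sigma$} otherwise.
\end{definition}

For an order $g$, let $g^{<\omega}$ be the tree of $g$-bounded strings. A \emph{ban} is a map $b$ assigning to each $\tau\in g^{<\omega}$ a subset of $\{0,\dots,g(|\tau|)-1\}$. It has \emph{width} $k$ if $|b(\tau)|\le k(|\tau|)$ for all $\tau$. A string or function $f$ \emph{obeys $b$ above $\sigma$} if it extends $\sigma$ and $f(n)\notin b(f\upto n)$ for all $n\ge|\sigma|$ in its domain. Bans need not be effective in any sense.

The first lemma is a quantitative version of Ramsey's theorem for colors in a compact metric space (compare \cite{BKT}).

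\begin{lemma}\label{lem:thin}
Let $H$ be infinite, let $m\ge1$, and let $h\colon\omega\to[1,\infty)$ tend to infinity. Suppose that $D_0,D_1,\dots$ are finite sets and that $x_F\in\prod_nD_n$ for each $F\in[H]^m$. Then there is an infinite $H'\subseteq H$ such that $|\{x_F(n):F\in[H']^m\}|\le h(n)$ for all $n$.
\end{lemma}

\begin{proof}
Choose $n_0<n_1<\cdots$ with $h(n)\ge2^{i+1}$ for $n\ge n_i$. We define infinite sets $H\supseteq H_0\supseteq H_1\supseteq\cdots$ with least elements $y_0<y_1<\cdots$. To obtain $H_i$, remove $y_0,\dots,y_{i-1}$ from the preceding set. Then apply Ramsey's theorem once for each $E\subseteq\{y_0,\dots,y_{i-1}\}$ with $|E|<m$, so that $x_{E\cup G}\upto n_i$ is the same for all $G\in[H_i]^{m-|E|}$.

Let $H'=\{y_i:i\in\omega\}$. Given $n$, take the least $i$ with $n<n_i$. For $F\in[H']^m$, the value $x_F(n)$ depends only on $F\cap\{y_0,\dots,y_{i-1}\}$. So there are at most $2^i\le h(n)$ values.
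\end{proof}

It follows that infinitely many small sets can be avoided at once, without lengthening the stem.

\begin{lemma}\label{lem:avoid}
Let $H$, $m$, and $h$ be as above, and let $\sigma\in g^{<\omega}$. Suppose that $O_F\subseteq g^{<\omega}$ is $k$-small above $\sigma$ for each $F\in[H]^m$. Then there are an infinite $H'\subseteq H$ and a ban $b$ of width $kh$ such that no string in $\bigcup_{F\in[H']^m}O_F$ obeys $b$ above $\sigma$.
\end{lemma}

\begin{proof}
If $O_F$ is $k$-small above $\tau$, let $b_F(\tau)$ be the set of $i<g(|\tau|)$ such that $O_F$ is $k$-big above $\tau i$. This set has fewer than $k(|\tau|)$ elements, since otherwise the union of the corresponding trees would make $O_F$ big above $\tau$. For other $\tau$, put $b_F(\tau)=\emptyset$. By induction on length, $O_F$ is $k$-small above each $\tau$ that obeys $b_F$ above $\sigma$, so no such $\tau$ is in $O_F$.

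Let $x_F(n)$ be the restriction of $b_F$ to strings of length $n$. For each $n$ there are finitely many possible restrictions. Take $H'$ from Lemma~\ref{lem:thin} and put $b(\tau)=\bigcup_{F\in[H']^m}b_F(\tau)$.
\end{proof}

\subsection{Ramsey traceability}

\begin{definition}
A family $\mathcal F\subseteq[\omega]^m$ is \emph{unavoidable} if every infinite set has a subset in $\mathcal F$. An oracle $Z$ is \emph{Ramsey traceable} if there is a nondecreasing $Z$-recursive function $p$ with the following property: for all $e$ and all $m\ge1$, if $W_e^Z\cap[\omega]^m$ is unavoidable, then it has a member $F$ with
\[
K(F)\le p(e+K(m)).
\]
\end{definition}

\begin{lemma}\label{lem:high}
Some Ramsey traceable oracle computes a function dominating all recursive functions.
\end{lemma}

\begin{proof}
Kjos-Hanssen and Nies \cite{KN} showed that there is a superhigh jump traceable set $Z$. Being high, $Z$ computes a dominant function. Jump traceability means that $\varphi_x^Z(x)$, when defined, belongs to the $x$th term of a uniformly r.e.\ sequence of sets whose sizes are recursively bounded. It therefore gives a recursive bound on $K(\varphi_x^Z(x))$. The first member enumerated into $W_e^Z\cap[\omega]^m$ is a partial $Z$-recursive function of $e$ and a shortest program for $m$. So its complexity is bounded by a recursive function of $e+K(m)$.
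\end{proof}

\begin{lemma}\label{lem:witness}
If $Z$ is Ramsey traceable, then every witness for a $Z$-recursive coloring computes $\emptyset'$.
\end{lemma}

\begin{proof}
Let $q$ be a witness for $c\le_TZ$, and let $p$ be as in the definition. A program for a finite set can be effectively turned into an r.e.\ index for it. So $q$ computes a nondecreasing $Q$ such that $|F|\le Q(K(F))$ for all finite homogeneous $F$. The finite homogeneous sets form a $Z$-r.e.\ family, and by Ramsey's theorem those of any given size form an unavoidable one. Hence there is a nondecreasing $p_1\le_TZ$ with
\begin{equation}\label{eq:size}
m\le Q(p_1(K(m)))\qquad\text{for all }m.
\end{equation}

We show that $Q$ dominates $p_1$. The family $\{\{x\}:\varphi_j^Z(i){\downarrow}<x\}$ is $Z$-r.e.\ with an index $e(i,j)$ that is recursive in $i$ and $j$. If $\varphi_j^Z(i)$ converges, the family is unavoidable, so some $x>\varphi_j^Z(i)$ has $K(x)\le p(e(i,j)+K(1))+O(1)$. Applying \eqref{eq:size} to $x$, we obtain a strictly increasing $p_2\le_TZ$ such that
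\[
\varphi_j^Z(i)\le Q(p_2(i))\qquad\text{whenever $j\le i$ and $\varphi_j^Z(i)$ converges.}
\]
Choose $j$ so that $\varphi_j^Z(i)=p_1(p_2(i+1))$ for all $i$. If $i\ge j$ and $p_2(i)\le s<p_2(i+1)$, then $p_1(s)\le\varphi_j^Z(i)\le Q(s)$, as required.

Thus, for large $s$, every $m$ with $K(m)\le s$ is at most $Q(Q(s))$. For large $s\in\emptyset'$, the stage at which $s$ enters $\emptyset'$ has complexity at most $K(s)+O(1)\le s$. Therefore $\emptyset'\le_TQ\le_Tq$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:ideal}}

Both rest on the following preservation theorem.

\begin{theorem}\label{thm:preserve}
Let $Z$ be Ramsey traceable and let $g$ be a $Z$-recursive order. For every $X$ there is a $g$-bounded function $f$, $\DNR$ relative to $X$, such that $Z\oplus f$ is Ramsey traceable.
\end{theorem}

\begin{proof}
Let $p$ show that $Z$ is Ramsey traceable. As in other bushy tree constructions \cite{KM,Liu}, we work inside an effective tree while avoiding a small noneffective set.

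Put $\ell_0=0$, and let $\ell_{s+1}$ be the least $\ell>\ell_s$ with $g(\ell)\ge2^{3^{s+1}}$. At the start of stage $s$ we have:
\begin{enumerate}
\item a string $\sigma_s$ of length $\ell_s$ and a number $a_s\in\{j3^{-s}:0\le j<3^s\}$;
\item a $Z$-recursive tree $T_s\subseteq g^{<\omega}$ without leaves that is $g^{a_s+3^{-s}}$-bushy above $\sigma_s$;
\item a ban $b_s$ of width $g^{a_s}$.
\end{enumerate}
Here $g^a$ denotes the function $n\mapsto g(n)^a$. The trees will decrease, and the bans will increase pointwise. Begin with $\sigma_0=\estr$, $a_0=0$, $T_0=g^{<\omega}$, and
\[
b_0(\tau)=\{i<g(|\tau|):\varphi^X_{|\tau|}(|\tau|){\downarrow}=i\}.
\]

Recursively list all pairs $(e,\pi)$, where $e\in\omega$ and $\pi$ is a binary string. Stage $s$ treats the $s$th pair. Write $\delta=3^{-s-1}$ and $k=g^{a_s+\delta}$. By (2) and (3), every node of $T_s$ extending $\sigma_s$ has a child in $T_s$ that is not banned. So we can choose $\sigma_{s+1}\in T_s$ of length $\ell_{s+1}$ that obeys $b_s$ above $\sigma_s$. Unless specified otherwise below, $a_{s+1}=a_s$, $b_{s+1}=b_s$, and $T_{s+1}$ consists of the nodes of $T_s$ comparable with $\sigma_{s+1}$.

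If the universal prefix-free machine does not output a positive integer on input $\pi$, the stage ends. Otherwise, let $m$ be the output and put
\[
O_F=\{\tau\in T_s:F\in W_{e,|\tau|}^{Z\oplus\tau}\},\qquad
\mathcal F_m=\{F\in[\omega]^m:O_F\text{ is $k$-big above }\sigma_{s+1}\}.
\]
The family $\mathcal F_m$ is $Z$-r.e.

\smallskip
\noindent\emph{Case 1: $\mathcal F_m$ is unavoidable.}
Choose $F_s\in\mathcal F_m$ of least complexity. Let $S$ be the first tree, in a fixed $Z$-recursive search, showing that $O_{F_s}$ is $k$-big above $\sigma_{s+1}$. Then $S\subseteq T_s$. Let $T_{s+1}$ consist of the nodes of $T_s$ comparable with some leaf of $S$. This tree has no leaves and is $k$-bushy above $\sigma_{s+1}$, so (2) is maintained.

\smallskip
\noindent\emph{Case 2: $\mathcal F_m$ is not unavoidable.}
There is an infinite $H$ such that $O_F$ is $k$-small above $\sigma_{s+1}$ for all $F\in[H]^m$. Apply Lemma~\ref{lem:avoid} with $h=\max(1,g^\delta/2)$ to obtain $H'$ and $b$. Put $a_{s+1}=a_s+2\delta$, and put $b_{s+1}(\tau)=b_s(\tau)\cup b(\tau)$ for $|\tau|\ge\ell_{s+1}$. At these lengths $g^\delta\ge2$, so
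\[
g^{a_s}+kh=g^{a_s}+\tfrac12g^{a_s+2\delta}\le g^{a_{s+1}}.
\]
This gives (3), and (2) holds because $a_{s+1}+3^{-s-1}=a_s+3^{-s}$.

\smallskip
Let $f=\bigcup_s\sigma_s$. For every $s$, the function $f$ is a path through $T_s$ and obeys $b_s$ above $\sigma_s$. In particular, it is $g$-bounded and $\DNR$ relative to $X$. If Case 1 holds at stage $s$, then $f$ extends a leaf of $S$, so $F_s\in W_e^{Z\oplus f}$. If Case 2 holds, then $f$ obeys $b$ above $\sigma_{s+1}$, so $W_e^{Z\oplus f}$ is disjoint from $[H']^m$.

\begin{claim}
There is a $Z$-recursive function $p^*$ such that $K(F_s)\le p^*(s)$ whenever Case 1 holds at stage $s$.
\end{claim}

\begin{proof}
We keep track of an index $u_s$ for $T_s$ relative to $Z$. Let $d_s=(s,\sigma_s,a_s,u_s)$. By the $s$-$m$-$n$ theorem, a $Z$-r.e.\ index for $\mathcal F_m$ is given by a total recursive function of $d_s$ and $\sigma_{s+1}$; the enumeration begins by running $\pi$ to find $m$. Likewise, we may take $d_{s+1}$ to be given by a total recursive function of $d_s$, $\sigma_{s+1}$, which case (if either) applies, and, in Case 1, a shortest program for $F_s$.

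Suppose that $Z$ has computed a finite list containing $d_s$. It can also list the $g$-bounded strings of length $\ell_{s+1}$, so it can compute an upper bound $E$ on the index of $\mathcal F_m$. Put $p^*(s)=p(E+|\pi|)$. In Case 1 we have $K(F_s)\le p^*(s)$, by the choice of $p$ and because $K(m)\le|\pi|$. By running through the possible cases and all binary strings of length at most $p^*(s)$, the oracle $Z$ now computes a finite list containing $d_{s+1}$. This continues the recursion.
\end{proof}

Finally, suppose that $W_e^{Z\oplus f}\cap[\omega]^m$ is unavoidable, and let $\pi$ be a shortest program for $m$. At the stage $s$ that treats $(e,\pi)$, Case 2 cannot hold. So $F_s$ belongs to this family. Thus $Z\oplus f$ is Ramsey traceable, via the function sending $t$ to the maximum of $p^*(s)$ over the stages whose pair satisfies $e+|\pi|\le t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
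By Lemma~\ref{lem:high}, take a Ramsey traceable $Z$ and a strictly increasing $G\le_TZ$ that dominates all recursive functions. Then
\[
g^*(n)=\min\bigl(g(n),\,2+|\{j:G(j)\le n\}|\bigr)
\]
is a $Z$-recursive order. If $h$ is a recursive order, then $h(G(j))\ge j+3$ for almost all $j$, so $h$ dominates $g^*$. Apply Theorem~\ref{thm:preserve} to $g^*$, and then Lemma~\ref{lem:witness} to $Z\oplus f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
Starting with a Ramsey traceable $Z_0$, use Theorem~\ref{thm:preserve} to form Ramsey traceable oracles $Z_{i+1}=Z_i\oplus f_i$. Here $f_i$ is $g_i$-bounded and $\DNR$ relative to $X\oplus Y_i$, for a set $Y_i$ and an order $g_i$ recursive in $Z_i$. By dovetailing, we arrange that every such pair recursive in some $Z_j$ is eventually treated. The ideal generated by the $Z_i$ satisfies (1), and it satisfies (2) by Lemma~\ref{lem:witness}.
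\end{proof}

\section{Unbounded DNR functions}\label{sec:unbounded}

When no bound is imposed, the threshold in Corollary~\ref{cor:threshold} (for $X=\emptyset$) rises by one jump. The case $Y=\emptyset$ of the next result is Beros's theorem \cite{Beros}.

\begin{theorem}
For any oracle $Y$, every $\DNR$ function computes a set with a $Y$-recursive witness if and only if $Y\ge_T\emptyset''$.
\end{theorem}

\begin{proof}
The function sending $e$ to $|W_e|$ if this is finite, and to $0$ otherwise, is recursive in $\emptyset''$ and is a witness for every bi-immune set. So one direction follows from \cite{JL}.

Suppose $Y\not\ge_T\emptyset''$. A condition is a pair $(\sigma,B)$, where $B\subseteq\omega^{<\omega}$ is r.e., closed under extension, and $k$-small above $\sigma$ for some integer constant $k$. Conditions are extended by lengthening $\sigma$ and enlarging $B$. We use two standard facts \cite{KM}:
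\begin{enumerate}
\item[(a)] above any string, the union of a $k$-small set and an $l$-small set is $(k+l-1)$-small;
\item[(b)] if $B$ is $k$-small above $\sigma$, then every finite tree that is $k$-bushy above $\sigma$ has a leaf above which $B$ is $k$-small.
\end{enumerate}
Start with the empty stem and the set of non-$\DNR$ strings, which is $2$-small. By (b), stems can be lengthened. So a sufficiently generic sequence of conditions yields a $\DNR$ function $f$ with no initial segment in any of the sets $B$.

\begin{claim}
For every condition and every $\{0,1\}$-valued functional $\Gamma$, there is an infinite r.e.\ set $W$ with the following property. For each finite $F\subseteq W$, some extension of the condition ensures that $\Gamma^f$, if total, is constant on $F$.
\end{claim}

\begin{proof}
Let $(\sigma,B)$ be the condition, with constant $k$. Put $\Delta_x=\{\rho:\Gamma^\rho(x){\downarrow}=1\}$, and consider the uniformly r.e.\ sets
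\[
V_\tau=\{x:B\cup\Delta_x\text{ is $k$-big above }\tau\}\qquad(\tau\succeq\sigma).
\]

\noindent\emph{Case 1: Some $V_\tau$ is disjoint from an infinite r.e.\ set $W$.}
For finite $F\subseteq W$, the pair $(\tau,B\cup\bigcup_{x\in F}\Delta_x)$ is a condition by (a). It prevents $\Gamma^f$ from taking the value $1$ on $F$.

\smallskip
\noindent\emph{Case 2: Otherwise.}
Each $V_\tau$ then has infinite intersection with each infinite r.e.\ set. So any finitely many of the $V_\tau$ have infinite intersection. Let $S_0$ consist of the initial segments of $\sigma$. Given $S_j$, effectively find a new number $x_j$ that lies in $V_\tau$ for every leaf $\tau$ of $S_j$. Form $S_{j+1}$ by attaching to each leaf a finite $k$-bushy tree with leaves in $B\cup\Delta_{x_j}$. Let $W=\{x_j:j\in\omega\}$. By (b), each $S_j$ has a leaf $\tau$ such that $(\tau,B)$ is a condition. No initial segment of $\tau$ is in $B$, so $\Gamma^\tau(x_i)=1$ for all $i<j$.
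\end{proof}

Fix a condition, a functional $\Gamma$, and a function $q\le_TY$, and take $W$ from the claim. Let $u$ be a recursive function such that $W_{u(i)}$ consists of the first $|W_i|$ elements enumerated into $W$.

Suppose that $|W_i|\le q(u(i))$ whenever $W_i$ is finite. Given $n$, apply this to the r.e.\ set that equals $[0,t)$ if $n$ enters $\emptyset'$ at stage $t$ and is empty otherwise. We see that $q\ge_T\emptyset'$. But then $q$ can decide whether $|W_i|>q(u(i))$, that is, whether $W_i$ is infinite. This contradicts $Y\not\ge_T\emptyset''$.

So some finite $W_{u(i)}$ has more than $q(u(i))$ elements. By the claim, we can extend the condition to ensure that $\Gamma^f$ is not a set with witness $q$. There are only countably many pairs $(\Gamma,q)$ to consider.
\end{proof}

\section{Distance from randomness}\label{sec:distance}

Let $d_n(A,R)$ be the number of $i<n$ with $A(i)\ne R(i)$. Greenberg, Miller, Shen, and Westrick \cite{GMSW} showed that $A$ has effective Hausdorff dimension 1 exactly when $d_n(A,R)=o(n)$ for some \ML\ random $R$. By \cite{BKK}, such a set need not compute an $\EBI$ set. Combining \cite{BKK} with work of Jananthan \cite{Jan} gives examples with $K(A\upto n)\ge n-h(n)\sqrt n-O(1)$, for any given recursive order $h$. We improve both estimates.

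\begin{theorem}\label{thm:close}
For every oracle $X$ there are sets $A$ and $R$ such that $R$ is \ML\ random relative to $X$, every witness for a coloring recursive in $A$ computes $\emptyset'$, and for every recursive order $h$ and almost all $n$,
\[
K^X(A\upto n)\ge n-h(n)\qquad\text{and}\qquad d_n(A,R)\le h(n)\sqrt n.
\]
\end{theorem}

In neither estimate can $h$ be replaced by a constant. For the first, $A$ would then be \ML\ random. For the second, we have the following. (The scale $\sqrt n$ appears for uniform reductions in work of Freer and Kjos-Hanssen \cite{FK}.)

\begin{theorem}
If $R$ is \ML\ random and $d_n(A,R)=O(\sqrt n)$, then $A$ computes an $\EBI$ set.
\end{theorem}

\begin{proof}
Suppose $d_n(A,R)\le C\sqrt n$ for all $n$, where $C$ is an integer. Let $E(x)$ be the majority bit of $A$ on $I_x=[2^x,2^{x+1})$, with ties resolved to $0$. Let $G_{x,i}$ be the event that a sequence has more than $2^{x-1}+C2^{(x+1)/2}$ bits equal to $i$ in $I_x$. If $R\in G_{x,i}$, then $E(x)=i$. By the central limit theorem, there are $x_0$ and $\beta>0$ such that $G_{x,i}$ has measure at least $\beta$ for $x\ge x_0$. Choose an integer $t$ with $(1-\beta)^t\le1/2$.

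If $W_e$ enumerates $te$ numbers $x\ge x_0$, let $U_e$ be the event that, for some $i<2$, none of the $te$ corresponding events $G_{x,i}$ occurs. Otherwise let $U_e$ be empty. By independence, $U_e$ has measure at most $2^{1-e}$, so these sets form a Solovay test. Hence, for almost all $e$, if $W_e$ is homogeneous for $E$ then $|W_e|\le x_0+te$. Since each r.e.\ set has infinitely many indices, all homogeneous r.e.\ sets are finite. A finite modification of this bound is therefore a witness for $E$.
\end{proof}

The proof of Theorem~\ref{thm:close} needs two lemmas. The first is in the spirit of the way \cite{GM} uses slow-growing $\DNR$ functions.

\begin{lemma}\label{lem:trace}
Let $N$ be a $Z$-recursive function and let $\psi$ be partial $Y$-recursive. There is a $Z$-recursive order $g$ such that, for every $g$-bounded $f$ that is $\DNR$ relative to $Y$, the oracle $Z\oplus f$ computes a sequence of sets $L_j\subseteq[0,N(j))$ with $|L_j|\le j+1$ and with $\psi(j)\in L_j$ whenever $\psi(j){\downarrow}<N(j)$.
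\end{lemma}

\begin{proof}
For each $D\subseteq[0,N(j))$ of size $j+2$, effectively find $x=x(j,D)$ such that, if $\psi(j)\in D$, then $\varphi_x^Y(x)$ is the position of $\psi(j)$ in $D$, counting from $0$. For each $j$ there are finitely many such $D$, so some $Z$-recursive order $g$ satisfies $g(x(j,D))\le j+2$ for all $j$ and $D$. The element of $D$ in position $f(x(j,D))$ then exists and differs from $\psi(j)$. Discard this element for each $D$, and let $L_j$ be what remains of $[0,N(j))$. No $(j+2)$-element set is contained in $L_j$.
\end{proof}

The second lemma is proved by Marton's coupling method \cite{Marton}. We write $\mu$ for the uniform measure, on finite or infinite sequences.

\begin{lemma}\label{lem:couple}
From a rational $\eps\in(0,1)$ one can compute an integer $C(\eps)$ with the following property. For every $N$ and every $S\subseteq2^N$ with $\mu(S)\ge\eps$, all $u\in2^N$ outside a set of measure at most $\eps$ admit an $s\in S$ with $d_n(u,s)\le C(\eps)\sqrt n$ for all $n\le N$.
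\end{lemma}

\begin{proof}
Generate $s$ and $u$ together, one bit at a time. Let $\theta_i$ be the proportion of the members of $S$ extending $s\upto i$ whose next bit is $1$, and put $p_i=|\theta_i-1/2|$. Given all earlier bits, let $s(i)=1$ with probability $\theta_i$ and $u(i)=1$ with probability $1/2$, coupled so that they differ with probability $p_i$. Then $s$ is uniform on $S$ and $u$ is uniform on $2^N$.

By Pinsker's inequality, a bit with mean $\theta_i$ has entropy at most $\ln2-2p_i^2$. The chain rule gives $\ln|S|\le N\ln2-2\,\mathbb E\sum_ip_i^2$, so $\mathbb E\sum_ip_i^2\le\frac12\ln(1/\eps)\le1/(2\eps)$. Thus $\sum_ip_i^2\le\eps^{-2}$ outside an event of probability at most $\eps/2$. When this holds, Cauchy--Schwarz gives $\sum_{i<n}p_i\le\sqrt n/\eps$ for all $n$.

Since $1+p_i\le\exp(p_i)$, the process $2^{d_n(u,s)}\exp(-\sum_{i<n}p_i)$ is a supermartingale with initial value $1$. By Markov's inequality,
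\[
\Pr\Bigl(d_n(u,s)>C\sqrt n\ \text{ and }\ \sum_{i<n}p_i\le\sqrt n/\eps\Bigr)\le\bigl(2^{-C}\exp(1/\eps)\bigr)^{\sqrt n}.
\]
Choose $C=C(\eps)$ so that the sum of these bounds over $n\ge1$ is less than $\eps/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:close}]
By Lemma~\ref{lem:high}, fix a Ramsey traceable $Z$ and a $Z$-recursive sequence $0=n_0<n_1<\cdots$ that dominates all recursive functions. Put $\eps_j=2^{-j-2}$. Let $P$ be a closed class of sets \ML\ random relative to $X$, with $\mu(P)\ge1/2$. The function
\[
M(\alpha)=2^{|\alpha|}\sum_{\tau\succeq\alpha}2^{-K^X(\tau)}
\]
is a positive supermartingale with $M(\estr)\le1$ and $M(\alpha)\ge2^{|\alpha|-K^X(\alpha)}$.

For each $\alpha\in2^{n_j}$ we define $\rho(\alpha)\in2^{n_j}$ with $\mu(P\mid\rho(\alpha))\ge2\eps_j$, starting from $\rho(\estr)=\estr$. Given $\rho(\alpha)$, the set
\[
S=\{s\in2^{n_{j+1}-n_j}:\mu(P\mid\rho(\alpha)s)\ge\eps_j\}
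\]
has measure at least $\eps_j$. Call $\alpha u\in2^{n_{j+1}}$ \emph{good} if $M(\alpha v)\le M(\alpha)/\eps_j$ for all $v\preceq u$, and some $s\in S$ satisfies $d_n(u,s)\le C(\eps_j)\sqrt n$ for all $n\le|u|$. Put $\rho(\alpha u)=\rho(\alpha)s$, using such an $s$ if $\alpha u$ is good and any $s\in S$ otherwise.

Call a subset of $2^{n_{j+1}}$ \emph{sparse} if it has relative measure at most $2\eps_j$ above each string of length $n_j$. By Kolmogorov's inequality and Lemma~\ref{lem:couple}, the set of strings in $2^{n_{j+1}}$ that are not good is sparse. Let $\psi(j)<2^{2^{n_{j+1}}}$ code this set. By Lemma~\ref{lem:trace} with $Y=\psi$, together with Theorem~\ref{thm:preserve}, some Ramsey traceable oracle $Z\oplus f$ computes lists of at most $j+1$ subsets of $2^{n_{j+1}}$ that include the set coded by $\psi(j)$. Delete from the lists all sets that are not sparse. Since $2\eps_j(j+1)<1$, we can build $A\le_TZ\oplus f$ block by block so that $A\upto n_{j+1}$ avoids every set on the $j$th list, and hence is good.

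The set $R=\bigcup_j\rho(A\upto n_j)$ lies in $P$, because $P$ is closed. For $n_j<n\le n_{j+1}$ we have
\[
n-K^X(A\upto n)\le\sum_{i\le j}(i+2)\qquad\text{and}\qquad d_n(A,R)\le\sqrt n\sum_{i\le j}C(\eps_i).
\]
Both sums are recursive functions of $j$. So for any recursive order $h$, both are at most $h(n_j)\le h(n)$ once $j$ is large. The assertion about witnesses follows from Lemma~\ref{lem:witness}.
\end{proof}

\section{Nonrecursive bounds}\label{sec:nonrec}

Theorem~\ref{thm:preserve} already applies to some nonrecursive orders. A small change in its proof gives a second class.

\begin{theorem}\label{thm:nondnr}
Let $g$ be an order that computes no $\DNR$ function. For every $X$ there is a $g$-bounded function $f$, $\DNR$ relative to $X$, such that no coloring recursive in $g\oplus f$ has a recursive witness.
\end{theorem}

\begin{proof}
Run the construction of Theorem~\ref{thm:preserve} with $Z=g$. Ramsey traceability and the minimality of $K(F_s)$ were used only in the complexity estimate, which we now omit. Let the stages treat all pairs $(e,q)$ with $q$ a total recursive function.

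If at stage $s$ some $\mathcal F_m$ is not unavoidable, follow Case 2 for this $m$. Otherwise, there is a $Z$-recursive $u$ with $W_{u(i)}\in\mathcal F_{q(i)+1}$ for all $i$. Every function $u$ such that $W_{u(i)}\ne W_i$ for all $i$ computes a $\DNR$ function \cite{JLSS}. So $W_{u(i)}=W_i$ for some $i$, and we follow Case 1 with $F_s=W_i$.

Suppose that $W_e^{Z\oplus f}$ is the family of finite homogeneous sets of a coloring. By Ramsey's theorem, Case 2 cannot have been followed for $(e,q)$. So $W_i$ is homogeneous and has $q(i)+1$ elements.
\end{proof}

One would like to assume only that $g$ computes no $\EBI$ set. This is not enough. For the same reason, Ramsey traceability cannot be replaced throughout Theorem~\ref{thm:preserve} by the property of computing no $\EBI$ set.

\begin{theorem}\label{thm:counter}
There is an order $g\le_T\emptyset'$ that computes no recursively bounded $\DNR$ function, such that every $g$-bounded function that is $\DNR$ relative to $\emptyset'$ computes an $\EBI$ set.
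\end{theorem}

Such a $g$ computes no $\EBI$ set, since $\EBI$ sets compute recursively bounded $\DNR$ functions \cite[Theorem 2.1]{BKK}. Write $J(i)=\varphi_i(i)$, and for $T\subseteq\omega\times\omega$ write $T^{[i]}=\{y:(i,y)\in T\}$. The next lemma combines the diagonalization of \cite{AKLS} with the compactness idea of Kumabe--Slaman forcing (see \cite{SS}).

\begin{lemma}\label{lem:columns}
There are a set $T$ containing the graph of $J$ and a function $N$ with $|T^{[i]}|\le N(i)$ for all $i$, such that $T\oplus N$ is recursive in $\emptyset'$ and computes no recursively bounded $\DNR$ function.
\end{lemma}

\begin{proof}
A condition is a triple $(\nu,B,k)$, where $\nu\in\omega^{<\omega}$ and $B\subseteq\omega\times\omega$ is low, with $|B^{[i]}|\le\nu(i)$ for $i<|\nu|$ and $|B^{[i]}|\le k$ for $i\ge|\nu|$. A pair $(T,N)$ \emph{meets} it if $N\succeq\nu$, $T\supseteq B$, and
\[
T^{[i]}=B^{[i]}\ \text{ for }i<|\nu|,\qquad |T^{[i]}|+k\le N(i)\ \text{ for }i\ge|\nu|.
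\]
We build a $\emptyset'$-recursive sequence of conditions, each at least as restrictive as the last. Each $B$ is specified by a lowness index, so $\emptyset'$ can list any of its columns. Begin with $\nu=\estr$, $k=1$, and a low member $B$ of the $\Pi^0_1$ class of supersets of the graph of $J$ whose columns have at most one element. After each step, append $2k$ to $\nu$. Every column is then eventually fixed, and the limit $(T,N)$ is recursive in $\emptyset'$ and meets all the conditions.

Given $(\nu,B,k)$, $\Gamma$, and $j$, we ensure that $\Gamma^{T\oplus N}$ is not a $\varphi_j$-bounded $\DNR$ function. A \emph{pattern} consists of a string $\nu'\succeq\nu$, of some length $u$, and a set $\theta\subseteq u\times u$ such that
\[
\theta^{[i]}=B^{[i]}\cap u\ \text{ for }i<|\nu|,\qquad|\theta^{[i]}|+2k\le\nu'(i)\ \text{ for }|\nu|\le i<u.
\]
We regard it as a finite oracle specifying $T\cap(u\times u)$ and $N\upto u$. It \emph{covers} a set $D$ if $D\cap(u\times u)\subseteq\theta$. The set of patterns is recursive, with an index that $\emptyset'$ can find.

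Let $P_{x,y}$ be the $\Pi^0_1$ class of those $D\subseteq[|\nu|,\infty)\times\omega$, with columns of size at most $k$, that are covered by no pattern giving $\Gamma(x)=y$. By compactness and the recursion theorem, find $x$ such that the computation of $J(x)$ searches for a $y$ with $P_{x,y}=\emptyset$ and outputs it.

If $J(x){\downarrow}=y$, then some pattern $(\nu',\theta)$ giving $\Gamma(x)=y$ covers the part of $B$ in columns $i\ge|\nu|$. Pass to $(\nu',B\cup\theta,k)$. This ensures that $\Gamma^{T\oplus N}(x)=J(x)$.

If $J(x)$ diverges and $\varphi_j(x){\downarrow}=r$, then every $P_{x,y}$ is nonempty. By the uniform low basis theorem relative to $B$, we can use $\emptyset'$ to find a lowness index for a set $B\oplus D_0\oplus\dots\oplus D_{r-1}$ with $D_y\in P_{x,y}$. Pass to $(\nu,B\cup\bigcup_{y<r}D_y,(r+2)k)$. For every $u\ge|\nu|$, the pair $(N\upto u,T\cap(u\times u))$ will be a pattern covering all the $D_y$. So $\Gamma^{T\oplus N}(x)$ cannot converge to a value below $r$.

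If both computations diverge, then $\varphi_j$ is not total and no action is needed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $Z=T\oplus N$ be as in Lemma~\ref{lem:columns}. Let $\psi(j)$ be the position of $J(j)$ in $T^{[j]}$, counting from $0$, and obtain $g_0$ from Lemma~\ref{lem:trace} with $Y=\emptyset'$. Since $Z\le_T\emptyset'$, there is a $G\le_TZ$ such that every function dominating $G$ computes $Z$ \cite{MM}. Choose a $Z$-recursive order $g\le g_0$ with $g(G(k))\le k+2$ for all $k$.

Let $f$ be $g$-bounded and $\DNR$ relative to $\emptyset'$. If $f$ is bounded by a constant, then it has PA degree \cite{Jockusch}, so it computes a \ML\ random set and we are done. Otherwise, the least $n$ with $f(n)\ge k+2$ exceeds $G(k)$, so $f\ge_TZ$. Keeping only the elements of $T^{[j]}$ whose positions are in $L_j$, we obtain a set $S\le_Tf$ that contains the graph of $J$ and has $|S^{[j]}|\le j+1$.

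Let $x(i,t)$ be a recursive function such that $J(x(i,t))$ is the $(t+1)$st number $n\ge i$ enumerated into $W_{\lfloor i/2\rfloor}$. Define
\[
r_i=1+\sum_{j<i}\sum_{t<r_j}(x(j,t)+1),\qquad U_i=\bigcup_{t<r_i}S^{[x(i,t)]}.
\]
The sequence $(r_i)$ is recursive and increasing, and $|\bigcup_{j<i}U_j|<r_i$. Let $A(n)$ be the parity of the least $i\le n$ with $n\in U_i$, or $0$ if there is none. Then $A\le_Tf$.

Suppose that $i\in\{2e,2e+1\}$ and $|W_e|\ge i+r_i$. Then $U_i$ contains $r_i$ elements $n\ge i$ of $W_e$. One of them is in no earlier $U_j$, and so has $A(n)=i\bmod2$. Hence $e\mapsto2e+1+r_{2e+1}$ is a witness for $A$.
\end{proof}

Theorems~\ref{thm:nondnr} and~\ref{thm:counter} do not give an exact description of the orders for which the theorem of \cite{BKK} holds. We leave that problem open.

\end{document}
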